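\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{On the existence of $T$-points in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E05, 05D40, 54D35, 54D80, 54E35}
\keywords{$T$-point, thin set, finitary coarse space, $F_\sigma$-filter, Higson corona}

\begin{document}
\begin{abstract}
A free ultrafilter on $\w$ is a $T$-point if it contains a thin set for every
uniformly locally finite metric on $\w$. We construct in ZFC an
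$F_\sigma$-filter such that every ultrafilter extending it is a $T$-point. This
answers a question of Petrenko and Protasov, who had shown that $P$-points and
$Q$-points are $T$-points. We also construct in ZFC a cellular $T$-point and a
weak $P$-point which are not $T$-points.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to construct, without additional set-theoretic
assumptions, an ultrafilter that contains a thin set for every uniformly locally
finite metric on $\w$. Such ultrafilters were introduced by O.~Petrenko and
I.~Protasov \cite{PP1}, \cite{PP2}. We shall use the form of the definition
given in \cite[\S4]{BP}.

Let $X$ be a countably infinite set. A {\em finitary ball structure} on $X$ is a
sequence $\E=(E_r)_{r\in\w}$ of symmetric relations
$E_0\subset E_1\subset\cdots$ on $X$ such that $E_0$ is the diagonal and the
{\em balls} $B_r(x)=\{y\in X:(x,y)\in E_r\}$ satisfy
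$$\sup_{x\in X}|B_r(x)|<\infty\mbox{ \ for every $r\in\w$}.$$
The structure is {\em cellular} if each $E_r$ is an equivalence relation. A
metric on $X$ is {\em uniformly locally finite} if its closed balls of integer
radius form a finitary ball structure. A set $A\subset X$ is {\em thin} if for
each $r\in\w$ the equality $B_r(a)\cap A=\{a\}$ holds for all but finitely many
$a\in A$. For example, a set $\{a_0<a_1<\cdots\}$ of natural numbers is thin in
the usual metric if and only if $a_{j+1}-a_j\to\infty$.

A free ultrafilter on $X$ is called a ({\em cellular}) {\em $T$-point} if it
contains a thin set for every (cellular) finitary ball structure on $X$. In
particular, for each countable group $H$ of permutations of $X$, a $T$-point
contains a set $A$ such that $\{a\in A:a\ne h(a)\in A\}$ is finite for all
$h\in H$.

Recall that a free ultrafilter $\U$ on $\w$ is a {\em $P$-point} if any
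countably many members of $\U$ almost contain a single member of $\U$. It is a
{\em $Q$-point} if every finite-to-one function on $\w$ is injective on a member
of $\U$. These two classes provide the basic examples of $T$-points \cite{PP1}.

\begin{theorem}[Petrenko, Protasov]\label{t:PP}
All $P$-points and all $Q$-points are $T$-points.
\end{theorem}

Each of the two classes is consistently empty, see \cite{Wim} and \cite{Mil}.
Petrenko and Protasov \cite{PP1} asked whether $T$-points exist in ZFC. In the
problem list of T.~Banakh and I.~Protasov this is the first of four questions on
$T$-points \cite[Problems 4.1--4.4]{BP}. We shall answer all four.

The closest ZFC results known to us concern the size of sets of integers.
A.~Gryzlov \cite{Gr} constructed an ultrafilter $\U$ such that each injective
function $g:\w\to\IN=\{1,2,\dots\}$ maps some $A\in\U$ onto a set of density
zero. J.~Fla\v skov\'a \cite{Fl} improved the conclusion to
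$\sum_{a\in A}1/g(a)<\infty$. Sets that are small in either sense can still
contain arbitrarily long intervals. Our main theorem gives an affirmative answer
to the question of Petrenko and Protasov and also strengthens these two results.

\begin{theorem}\label{main}
There are a finite-to-one function $\phi:\w\to\IN$ and an $F_\sigma$-filter $\F$
on $\w$, containing all cofinite sets, such that
\begin{enumerate}
\item $\phi(A)$ is cofinite for every $A\in\F$;
\item $\F$ contains a thin set for every finitary ball structure on $\w$;
\item each injective function $g:\w\to\IN$ maps some $A\in\F$ onto a set
$\{a_0<a_1<\cdots\}$ with $a_{j+1}-a_j\to\infty$ and $\sum_j1/a_j<\infty$.
\end{enumerate}
Every ultrafilter extending $\F$ is a $T$-point. So, $T$-points exist in ZFC.
\end{theorem}

The uniform bound on the size of balls cannot be dropped here. An ultrafilter
containing a thin set for every metric with finite balls is a $Q$-point.

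Theorem~\ref{main} is proved in Section~\ref{s:main}, together with the next
corollary. In it, $\w^*$ is the space of free ultrafilters on $\w$, $\chi$
denotes the character, $\mathfrak d$ is the dominating number, and $\check p$ is
the image of an ultrafilter $p$ in the Higson corona $\check X$ of a metric
space $X$.

\begin{corollary}\label{cor}
The space $\w^*$ has a closed subset $K$ of cardinality $2^{\mathfrak c}$
consisting of pairwise non-isomorphic $T$-points. If $X$ is the set $\w$ with a
uniformly locally finite metric that has no asymptotically isolated balls in the
sense of \cite{BCZ}, then
$\chi(\check p,\check X)=\max\{\chi(p,\w^*),\mathfrak d\}$ for all $p\in K$.
\end{corollary}

The geometric part of the proof resembles the calculation of characters in
Higson coronas by T.~Banakh, O.~Chervak and L.~Zdomskyy \cite{BCZ}. They map the
space to $\w$ by a function $\phi$ with bounded fibers, replace all constant
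radii by one slowly growing radius of the form $r\circ\phi$, and choose an
$r(n)$-separated set in each fiber $\phi^{-1}(n)$, see the proof of
\cite[Lemma 4.3]{BCZ}. In their argument the metric is fixed. We fix $\phi$ and
let the metric vary. If $r$ grows slowly enough, then on the $n$-th fiber any
metric is represented by a graph of degree less than $n$, and the separated sets
are the independent sets of this graph.

It remains to choose one independent set for each graph so that any $n$ of the
chosen sets have a common point. Passing from such $n$-linked families to a
filter is a classical device, used in \cite{vD}, \cite{Kun}, \cite{Gr} and
\cite{Fl}. The new ingredient is Theorem~\ref{t:fin}, which says that the
independent sets can indeed be chosen in this way.

The same method solves Problem 4.4 of \cite{BP}, which goes back to \cite{PP2}.
The proof is given in Section~\ref{s:cell}.

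\begin{theorem}\label{t:cell}
There is a cellular $T$-point which is not a $T$-point.
\end{theorem}

Problems 4.2 and 4.3 of \cite{BP} ask whether weak $P$-points,
$OK_{\mathfrak c}$-points or discrete ultrafilters must be $T$-points. A free
ultrafilter $\U$ is an {\em $OK_{\mathfrak c}$-point} if for any sets
$U_n\in\U$, $n\in\IN$, there are sets $V_\alpha\in\U$, $\alpha<\mathfrak c$,
such that $(V_{\alpha_1}\cap\dots\cap V_{\alpha_n})\setminus U_n$ is finite
whenever $\alpha_1<\dots<\alpha_n$. Each such ultrafilter is a {\em weak
$P$-point}, that is, not an accumulation point of a countable subset of $\w^*$
\cite{Kun}. An ultrafilter is {\em discrete} \cite{Bau} if every real-valued
function maps some member of it onto a discrete subspace of $\IR$. (In \cite{BP}
this is required of injective functions only.) These two problems yield to known
techniques, as we show in Section~\ref{s:ex}.

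\begin{theorem}\label{t:ex}
\begin{enumerate}
\item There is an $OK_{\mathfrak c}$-point which is not a cellular $T$-point.
\item If $P$-points exist, then there is a free discrete ultrafilter which is
not a cellular $T$-point.
\end{enumerate}
\end{theorem}

Some hypothesis in (2) is necessary, because S.~Shelah's model \cite{Sh} has no
free discrete ultrafilters.

Finite-to-one images of $P$-points and $Q$-points are $T$-points. In contrast,
by Theorem~\ref{main}(1) every free ultrafilter is a finite-to-one image of a
$T$-point. This suggests the following question. A negative answer would give a
model with neither $P$-points nor $Q$-points, which is asked for in \cite{HvM}.

\begin{problem}
Is there in ZFC a free ultrafilter on $\w$ all of whose finite-to-one images are
$T$-points?
\end{problem}

\section{Preliminaries}

Here we reduce thinness to a condition on fibers and state two known results
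that will be needed later.

Let $\E=(E_r)_{r\in\w}$ be a finitary ball structure on $X$. For $A\subset X$ we
write $B_r(A)=\bigcup_{a\in A}B_r(a)$. As in \cite{BCZ}, the radius of a ball is
allowed to be a function $f:X\to\w$, in which case $B(x,f)=B_{f(x)}(x)$. A set
$A$ is {\em $f$-separated} if $B(a,f)\cap A=\{a\}$ for all $a\in A$. Numbers are
treated as constant functions. If $f$ is finite-to-one, then each $f$-separated
set is thin.

For $n\in\IN$ put
$$r_\E(n)=\max\{r\le n:|B_r(x)|\le n\mbox{ for all $x\in X$}\}.$$
The function $r_\E$ is non-decreasing. It tends to infinity because $\E$ is
finitary.

\begin{lemma}\label{l:glue}
Let $\phi:X\to\IN$ be a finite-to-one function with fibers $X_n=\phi^{-1}(n)$,
and let $X_{<n}=\bigcup_{m<n}X_m$. For a finitary ball structure $\E$ on $X$ put
$r=r_\E$ and $D_n=B_{r(n)}(X_{<n})$. Then $|D_n|\le n|X_{<n}|$, and for any
$r(n)$-separated sets $A_n\subset X_n$, $n\in\IN$, the set
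$A=\bigcup_{n\in\IN}(A_n\setminus D_n)$ is thin.
\end{lemma}

\begin{proof}
The bound on $|D_n|$ follows from the definition of $r(n)$. Take distinct points
$x\in A_n\setminus D_n$ and $y\in A_m\setminus D_m$ with $m\le n$. Then
$(x,y)\notin E_{r(n)}$. For $m=n$ this holds because $A_n$ is $r(n)$-separated,
and for $m<n$ because $x\notin D_n$. Since $E_{r(m)}\subset E_{r(n)}$, we also
have $(x,y)\notin E_{r(m)}$. So, $A$ is $f$-separated for the finite-to-one
function $f=r\circ\phi$.
\end{proof}

All graphs in this paper are undirected and have no loops. The {\em degree} of a
graph is the maximal number of neighbors of a vertex. A set of vertices is {\em
independent} if no two of its points are adjacent. A {\em $k$-clique} is a set
of $k$ pairwise adjacent vertices.

Our only tool from probability theory is the bounded differences inequality
\cite{McD}.

\begin{lemma}\label{l:McD}
Let $\zeta$ be a real function of $N$ independent random variables with finite
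ranges. Assume that changing one variable changes $\zeta$ by at most $c>0$. Then
for $t>0$ each of the events $\zeta\ge\mathbb E\zeta+t$ and
$\zeta\le\mathbb E\zeta-t$ has probability at most $\exp(-2t^2/(c^2N))$.
\end{lemma}

The next lemma is due to K.~Kunen \cite{Kun}, see also \cite{vM}. It is used
only in Section~\ref{s:ex}.

\begin{lemma}\label{l:Kun}
There are sets $A^\xi_{\alpha,n}\subset\w$, where $\xi,\alpha<\mathfrak c$ and
$n\in\IN$, such that
\begin{enumerate}
\item $A^\xi_{\alpha,n}\subset A^\xi_{\alpha,n+1}$;
\item $\bigcap_{\alpha\in\sigma}A^\xi_{\alpha,n}$ is finite whenever
$|\sigma|=n+1$;
\item $\bigcap_{\xi\in F}\bigcap_{\alpha\in\sigma_\xi}A^\xi_{\alpha,|\sigma_\xi|}$
is infinite for any finite set $F\subset\mathfrak c$ and any non-empty finite
sets $\sigma_\xi\subset\mathfrak c$, $\xi\in F$.
\end{enumerate}
\end{lemma}

\section{Independent sets with large intersections}

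In this section we choose independent sets in all graphs of small degree on a
large finite set, so that any $k$ of the chosen sets have many common points.
The points of these sets will carry labels. The labels are needed only for
Theorem~\ref{t:cell}.

Fix a number $k\in\IN$ and a non-empty finite set $Z$ of labels. For $N\in\IN$
put
$$d_k(N)=\lfloor N^{1/(2k+3)}\rfloor.$$
A {\em task} on a set $V$ of cardinality $N$ is a pair $\tau=(G,\Phi)$, where
\begin{itemize}
\item $G$ is a graph on $V$ of degree $\le d_k(N)$;
\item $\Phi$ assigns to each $v\in V$ and each $S\subset Z$ with $|S|<k$ a set
$\Phi(v,S)\subset Z$ of cardinality $\le|Z|/(8k)$.
\end{itemize}
One should think of $\Phi(v,S)$ as the set of labels that the task forbids at
$v$ when the other tasks use the labels from $S$ there. If $|Z|=1$, then these
sets are empty and a task is just a graph.

\begin{theorem}\label{t:fin}
Let $V$ be a set of sufficiently large finite cardinality $N$. Then to each task
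$\tau=(G,\Phi)$ on $V$ one can assign a $G$-independent set $A_\tau\subset V$
and a function $h_\tau:A_\tau\to Z$ with the following property. For any tasks
$\tau_t=(G_t,\Phi_t)$, $1\le t\le k$, there are at least $\sqrt N$ points
$v\in A_{\tau_1}\cap\dots\cap A_{\tau_k}$ whose labels $z_t=h_{\tau_t}(v)$
satisfy the condition
\begin{itemize}
\item[$(*)$] for each $t\le k$ there is a set $S_t\subset Z$ such that
$|S_t|<k$, $S_t\cup\{z_t\}=\{z_1,\dots,z_k\}$ and $z_t\notin\Phi_t(v,S_t)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put
$$d=d_k(N),\quad\rho=\frac1{8kd},\quad\gamma=\frac{\rho^k}{8k},\quad M=kN^2,
\quad\eta=\exp\Big(-\frac{2\gamma^2N}{(d+1)^2}\Big).$$
There is a constant $c>0$, depending only on $k$, such that
$$\frac{2\gamma^2N}{(d+1)^2}\ge\frac{cN}{d^{2k+2}}\ge cN^{1/(2k+3)}.$$
Consequently,
\begin{equation}\label{eq:eta}
(M+1)^k\eta\to0\mbox{ \ as \ }N\to\infty.
\end{equation}

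We choose random sets $H_i\subset V$ and functions $h_i:H_i\to Z$ for
$1\le i\le M$. Independently for all pairs $(i,v)$, the point $v$ is put into
$H_i$ with probability $\rho$, and in this case it gets a uniformly distributed
label $h_i(v)$. For a set of indices $I$ let $H_I=\bigcap_{i\in I}H_i$, where
$H_\emptyset=V$. There are at most $(M+1)^k$ sets $I$ with $|I|\le k$. By
Lemma~\ref{l:McD} and (\ref{eq:eta}), with probability tending to $1$ we have
\begin{equation}\label{eq:size}
\big||H_I|-\rho^{|I|}N\big|\le\gamma N\mbox{ \ whenever $|I|\le k$}.
\end{equation}

Consider a task $\tau=(G,\Phi)$, an index $i$, and a set of indices $J$ with
$i\notin J$ and $|J|<k$. Let $R_\tau(i,J)$ be the set of all points
$v\in H_i\cap H_J$ such that
$$\mbox{$v$ has a $G$-neighbor in $H_i$ \ \ or \ \ }
h_i(v)\in\Phi\big(v,\{h_j(v):j\in J\}\big).$$
Call the pair $(i,J)$ {\em bad for $\tau$} if
$$|R_\tau(i,J)|>\frac{\rho}{4k}|H_J|+\gamma N.$$
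This event depends only on the partial functions $h_j$ with $j\in\{i\}\cup J$.

\begin{claim}\label{cl:one}
Given any values of the partial functions $h_j$, $j\ne i$, the pair $(i,J)$ is
bad for $\tau$ with conditional probability at most $\eta$.
\end{claim}

\begin{proof}
The condition determines the set $H_J$. A point $v\in H_J$ belongs to
$R_\tau(i,J)$ with probability at most $d\rho^2+\rho/(8k)=\rho/(4k)$. So, the
expected cardinality of $R_\tau(i,J)$ is at most $\frac\rho{4k}|H_J|$. This
cardinality is a function of the $N$ independent choices made for the pairs
$(i,v)$, $v\in V$. The choice for $(i,v)$ affects only $v$ and its neighbors,
and hence changes the cardinality by at most $d+1$. Now apply Lemma~\ref{l:McD}
with $t=\gamma N$.
\end{proof}

The bound $\eta$ is too weak to be summed over all tasks. However, a task needs
only one suitable index, and the probability that it has none is much smaller.

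\begin{claim}\label{cl:all}
With probability tending to $1$, for every task $\tau$ there is an index
$i(\tau)$ such that no pair of the form $(i(\tau),J)$ is bad for $\tau$.
\end{claim}

\begin{proof}
Fix a task $\tau$ and put $L=N^2$. Assume that every index $i$ is the first
coordinate of a bad pair. Since $M=kL$, we can inductively choose bad pairs
$(i_1,J_1),\dots,(i_L,J_L)$ such that
\begin{equation}\label{eq:fresh}
i_l\notin\bigcup_{m<l}(\{i_m\}\cup J_m)\mbox{ \ for all $l\le L$}.
\end{equation}

Now fix any sequence of pairs satisfying (\ref{eq:fresh}). Whether its first
$l-1$ pairs are bad is determined by the functions $h_j$ with $j\ne i_l$. By
Claim~\ref{cl:one} and induction on $l$, all $L$ pairs are bad with probability
at most $\eta^L$. There are at most $(M+1)^{kL}$ such sequences. Thus, for large
$N$, the probability that $\tau$ has no suitable index is at most
$$\big((M+1)^k\eta\big)^L\le2^{-N^2}.$$
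The number of tasks is at most $2^{N^2/2}C^N$, where $C$ depends only on $Z$.
It remains to note that $2^{N^2/2}C^N2^{-N^2}\to0$.
\end{proof}

For large $N$ fix functions $h_1,\dots,h_M$ satisfying (\ref{eq:size}) and the
conclusion of Claim~\ref{cl:all}. For a task $\tau=(G,\Phi)$ let $A_\tau$ be the
set of points of $H_{i(\tau)}$ that have no $G$-neighbor in $H_{i(\tau)}$, and
let $h_\tau=h_{i(\tau)}|A_\tau$. The set $A_\tau$ is $G$-independent.

Given tasks $\tau_1,\dots,\tau_k$, put
$$I=\{i(\tau_1),\dots,i(\tau_k)\},\quad m=|I|,\quad
J_t=I\setminus\{i(\tau_t)\},\quad R_t=R_{\tau_t}(i(\tau_t),J_t).$$
The pair $(i(\tau_t),J_t)$ is not bad for $\tau_t$, so (\ref{eq:size}) gives
$$|R_t|\le\frac\rho{4k}(\rho^{m-1}N+\gamma N)+\gamma N\le
\frac{\rho^mN}{4k}+2\gamma N.$$
Therefore
$$\Big|H_I\setminus\bigcup_{t=1}^kR_t\Big|\ge\frac34\rho^mN-(2k+1)\gamma N\ge
\frac38\rho^kN\ge\frac{3}{8(8k)^k}N^{\frac{k+3}{2k+3}},$$
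and the last number exceeds $\sqrt N$ when $N$ is large. Each point
$v\in H_I\setminus\bigcup_tR_t$ lies in all the sets $A_{\tau_t}$ and satisfies
$(*)$ with $S_t=\{h_j(v):j\in J_t\}$.
\end{proof}

\section{Transversals with common cliques}

In this section we prove the finite statement behind Theorem~\ref{t:cell}. We
begin with a version of the standard fact that random bipartite graphs expand
small sets almost without loss.

Let $c_1,\dots,c_D:W\to\{1,\dots,q\}$ be functions on a finite set $W$, and let
$Z=\{1,\dots,D\}\times\{1,\dots,q\}$. For a label $z=(j,a)\in Z$ we call $j$ the
{\em coordinate} of $z$ and put $W_z=c_j^{-1}(a)$. For $S\subset Z$ put
$W_S=\bigcap_{z\in S}W_z$, where $W_\emptyset=W$. The set $S$ is {\em
admissible} if its elements have pairwise distinct coordinates.

\begin{lemma}\label{l:code}
Let $k,s,D\in\IN$. For every sufficiently large $q$ there are a set $W$ of
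cardinality $w=q^{2k+1}$ and functions $c_1,\dots,c_D:W\to\{1,\dots,q\}$ such
that
\begin{enumerate}
\item $\frac12wq^{-|S|}\le|W_S|\le2wq^{-|S|}$ for each admissible set $S$ with
$|S|\le k$;
\item each non-empty set $C\subset W$ with $|C|\le s$ contains a point $x$ such
that $c_j(x)\in c_j(C\setminus\{x\})$ for fewer than $4k+4$ coordinates $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all values $c_j(x)$ independently and uniformly. For an admissible set
$S$ with $|S|\le k$, the expected cardinality of $W_S$ is
$wq^{-|S|}\ge q^{k+1}$. By Lemma~\ref{l:McD}, condition (1) fails with
probability at most $2(Dq+1)^ke^{-q/2}$, which tends to zero as $q\to\infty$.

Fix a linear order on $W$ and a set $C\subset W$ of cardinality $m$, where
$1\le m\le s$. Call a pair $(x,j)$ with $x\in C$ a {\em repetition} if
$c_j(x)=c_j(y)$ for some $y<x$ in $C$. For each $j$, at least half of the points
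$x\in C$ with $c_j(x)\in c_j(C\setminus\{x\})$ give repetitions. So, if (2)
fails for $C$, then there are at least $(2k+2)m$ repetitions. Revealing the
values in increasing order of $x$, we see that any $l$ prescribed pairs are all
repetitions with probability at most $(s/q)^l$. Hence (2) fails with probability
at most
$$\sum_{m=1}^sq^{(2k+1)m}\,2^{Ds}\,(s/q)^{(2k+2)m},$$
which also tends to zero.
\end{proof}

A {\em partial transversal} of an equivalence relation is a set that meets each
equivalence class in at most one point. The essential feature of the next lemma
is that the bound $\Delta(k)$ does not depend on $s$.

\begin{lemma}\label{l:clique}
For every $k\in\IN$ there is $\Delta(k)\in\IN$ with the following property. For
any $s\in\IN$ and $u\in\w$ there is a finite graph $Y$ of degree
$\le\Delta(k)$ such that to each equivalence relation $E$ on $Y$ with classes of
cardinality $\le s$ one can assign a partial transversal $A_E$, and any
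intersection $A_{E_1}\cap\dots\cap A_{E_k}$ contains more than $u$ pairwise
disjoint $k$-cliques.
\end{lemma}

\begin{proof}
Put $b=4k+4$, $D=8k(k+8kb)$ and $\Delta(k)=4k\cdot2^D$. Given $s$ and $u$, apply
Lemma~\ref{l:code} with some $q\ge4k$.

For each admissible set $S$ with $|S|\le k$ we have $|W_S|\ge2k$, so $W_S$ can
be partitioned into {\em groups} of cardinality between $2k$ and $4k$. Fix such
partitions, and join two distinct points of $W$ if they lie in a common group. A
point belongs to $W_S$ for at most $2^D$ admissible sets $S$, so this graph has
degree $\le\Delta(k)$.

Take a set $V$ whose cardinality $N$ is so large that Theorem~\ref{t:fin} holds
for $k$ and $Z$, and moreover $d_k(N)\ge sw$ and $\sqrt N>u$. Let $Y=V\times W$
be the disjoint union of $N$ copies of the graph $W$.

To an equivalence relation $E$ on $Y$ with classes of cardinality $\le s$ we
associate a task $\tau=(G,\Phi)$ on $V$. Distinct points $v,v'$ are adjacent in
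$G$ if some $E$-class meets both $\{v\}\times W$ and $\{v'\}\times W$. The
degree of $G$ is at most $sw$.

To define $\Phi$, fix $v\in V$ and consider the equivalence relation that $E$
induces on $W=\{v\}\times W$. Using Lemma~\ref{l:code}(2), order each of its
classes, starting from the last point, so that for each $x\in W$ the set
$$J_v(x)=\{j\le D:c_j(x)=c_j(y)\mbox{ for some $y$ preceding $x$ in its class}\}$$
has fewer than $b$ elements. For $z=(j,a)\in Z$ put
$$L_{v,z}=\{x\in W_z:j\in J_v(x)\}.$$
If two points of $W_z$ are equivalent, then the later one belongs to $L_{v,z}$.
So, $W_z\setminus L_{v,z}$ is a partial transversal of the induced relation.

For $S\subset Z$ with $|S|<k$, let $\Phi(v,S)$ consist of all labels $z$ such
that either
\begin{itemize}
\item[(i)] $z$ has the same coordinate as some element of $S$, or
\item[(ii)] $S$ is admissible and $|W_S\cap L_{v,z}|>\frac1{4k}wq^{-|S|-1}$.
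\end{itemize}
At most $kq$ labels satisfy (i). If $S$ is admissible, then
$$\sum_{z\in Z}|W_S\cap L_{v,z}|=\sum_{x\in W_S}|J_v(x)|\le2bwq^{-|S|},$$
so at most $8kbq$ labels satisfy (ii). Thus
$|\Phi(v,S)|\le(k+8kb)q=|Z|/(8k)$, and $\tau$ is a task. Define
$$A_E=\bigcup_{v\in A_\tau}\{v\}\times
\big(W_{h_\tau(v)}\setminus L_{v,h_\tau(v)}\big).$$
Since $A_\tau$ is $G$-independent, $A_E$ is a partial transversal of $E$.

Now take $k$ relations $E_1,\dots,E_k$. Let $\tau_t$ and $L^t_{v,z}$ be the task
and the sets constructed from $E_t$. Theorem~\ref{t:fin} provides more than $u$
points $v\in\bigcap_tA_{\tau_t}$ satisfying $(*)$. It suffices to show that for
each such $v$ the set $\bigcap_tA_{E_t}$ contains a $k$-clique lying in
$\{v\}\times W$.

Let $z_t=h_{\tau_t}(v)$ and $S=\{z_1,\dots,z_k\}$. By $(*)$ and (i), no element
of $S_t$ has the same coordinate as $z_t$. Hence $S_t=S\setminus\{z_t\}$ for all
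$t$, and $S$ is admissible. By $(*)$, (ii) and Lemma~\ref{l:code}(1),
$$|W_S\cap L^t_{v,z_t}|=|W_{S_t}\cap L^t_{v,z_t}|\le\frac1{4k}wq^{-|S|}\le
\frac1{2k}|W_S|.$$
So, the set $W'=W_S\setminus\bigcup_tL^t_{v,z_t}$ contains at least half of
$W_S$. It therefore contains at least half of one of the groups into which $W_S$
was partitioned, and hence contains a $k$-clique. Finally,
$\{v\}\times W'\subset\bigcap_tA_{E_t}$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{s:main}

By induction choose pairwise disjoint finite sets $X_n$, $n\in\IN$. The
cardinality $N_n$ of $X_n$ is taken so large that Theorem~\ref{t:fin} holds on
$X_n$ for $k=n$ and $|Z|=1$, and the numbers
$$\delta_n=d_n(N_n)\mbox{ \ and \ }u_n=\delta_n(|X_{<n}|+1)$$
satisfy
$$\delta_n\ge2^n(1+\ln N_n)\mbox{ \ and \ }nu_n<\sqrt{N_n}.$$
This is possible because $d_n(N)=\lfloor N^{1/(2n+3)}\rfloor$. Identify
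$X=\bigcup_nX_n$ with $\w$, and let $\phi$ be equal to $n$ on $X_n$.

For each graph $G$ of degree $\le\delta_n$ on $X_n$, Theorem~\ref{t:fin} gives a
$G$-independent set $A_G$. Let $\A_n$ be the family of all sets $A\subset X_n$
such that $|A_G\setminus A|\le u_n$ for some such graph $G$. Any $n$ of the sets
$A_G$ have at least $\sqrt{N_n}>nu_n$ common points, so any $n$ members of
$\A_n$ have a common point. The family
$$\K=\{A\subset X:A\cap X_n\in\A_n\mbox{ for all $n\in\IN$}\}$$
is compact in the Cantor space $\mathcal P(X)$, and $X\in\K$. For $k\in\IN$ put
$$\F_k=\big\{\big((A^1\cap\dots\cap A^k)\setminus X_{<k}\big)\cup C:
A^1,\dots,A^k\in\K,\;C\subset X\big\}.$$
This family is compact, being a continuous image of
$\K^k\times\mathcal P(X)$. Each of its members meets $X_n$ for all $n\ge k$. The
intersection of a member of $\F_k$ with a member of $\F_l$ belongs to
$\F_{k+l}$. So, $\F=\bigcup_k\F_k$ is an $F_\sigma$-filter that contains $\K$
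and all cofinite sets and satisfies (1).
\smallskip

To prove (2), take a finitary ball structure $\E=(E_r)_{r\in\w}$ on $X$. Let
$G_n$ be the graph on $X_n$ in which distinct points $x,y$ are adjacent if
$(x,y)\in E_{r_\E(n)}$. Its degree is less than $n\le\delta_n$, and the set
$A_{G_n}$ is $r_\E(n)$-separated. By Lemma~\ref{l:glue}, the set
$\bigcup_n(A_{G_n}\setminus D_n)$ is thin. It belongs to $\K$ because
$|D_n|\le n|X_{<n}|\le u_n$.
\smallskip

To prove (3), take an injective function $g:X\to\IN$. List $X_n$ in increasing
order of the values of $g$ and cut the list into consecutive pieces
$P_{n,0},P_{n,1},\dots$ of length $\delta_n$; the last piece may be shorter. Let
$G_n$ join any two distinct points of the same piece. The set
$A_n=A_{G_n}\setminus P_{n,0}$ belongs to $\A_n$ and has at most one point in
each piece. Since $g>j\delta_n$ on $P_{n,j}$, we get
$$\sum_{x\in A_n}\frac1{g(x)}\le\sum_{j=1}^{N_n}\frac1{j\delta_n}\le
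\frac{1+\ln N_n}{\delta_n}\le2^{-n}.$$
By (2), there is a set $T\in\F$ that is thin for the metric $|g(x)-g(y)|$. Then
$A=T\cap\bigcup_nA_n$ is as required in (3). Theorem~\ref{main} is proved.
\smallskip

For Corollary~\ref{cor}, let $K$ be the closed set of all ultrafilters extending
$\F$. They are $T$-points by (2). By (1), each free ultrafilter on $\IN$ is the
image under $\phi$ of some $p\in K$, so $|K|=2^{\mathfrak c}$.

Assume that a permutation $\pi$ of $X$ maps $p\in K$ to $p'\in K$. Consider the
ball structure with $B_r(x)=\{x,\pi(x),\pi^{-1}(x)\}$ for all $r\ge1$, and take
a thin set $A\in\F$. The set $A\cap\pi^{-1}(A)$ belongs to $p$, and $\pi$ fixes
all but finitely many of its points. Hence $p'=p$.

Finally, endow $X$ with a uniformly locally finite metric without asymptotically
isolated balls, and let $p\in K$. By \cite[Theorem 4.5]{BCZ},
$$\mathfrak d\le\chi(\check p,\check X)\le\max\{\chi(p,\w^*),\mathfrak d\}.$$
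Take a thin set $A\in p$. If $P,Q\subset A$ are disjoint, then
$B_r(P)\cap B_r(Q)$ is finite for every $r$. By \cite[Lemma 2.4]{BCZ}, free
ultrafilters containing such sets $P$ and $Q$ have distinct images in
$\check X$. So, the quotient map $\w^*\to\check X$ restricts to a topological
embedding of the compact open neighborhood $\{p'\in\w^*:A\in p'\}$ of $p$. This
gives the remaining inequality $\chi(\check p,\check X)\ge\chi(p,\w^*)$.

\section{Proof of Theorem~\ref{t:cell}}\label{s:cell}

Fix a sequence $(k_n)_{n\in\IN}$ of positive integers in which each positive
integer occurs infinitely often. By induction choose pairwise disjoint finite
graphs $X_n$, applying Lemma~\ref{l:clique} with
$$k=k_n,\quad s=n,\quad u=k_nn|X_{<n}|.$$
Let $X=\bigcup_nX_n$. For $r\in\w$ let $E^*_r$ consist of the diagonal and the
edges of all graphs $X_n$ with $k_n\le r$. Since $X_n$ has degree
$\le\Delta(k_n)$, the sequence $\E^*=(E^*_r)_{r\in\w}$ is a finitary ball
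structure on $X$. We shall find a cellular $T$-point that contains no
$\E^*$-thin set.

Let $\E=(E_r)_{r\in\w}$ be a cellular finitary ball structure on $X$. The
restriction of $E_{r_\E(n)}$ to $X_n$ is an equivalence relation with classes of
cardinality $\le n$. Let $A_n(\E)$ be the partial transversal assigned to it by
Lemma~\ref{l:clique}. This set is $r_\E(n)$-separated. By Lemma~\ref{l:glue},
after removing at most $n|X_{<n}|$ points from each $A_n(\E)$ and taking the
union, we obtain an $\E$-thin set $A(\E)$.

We claim that for any cellular finitary ball structures $\E_1,\dots,\E_k$ and
any $\E^*$-thin sets $T_1,\dots,T_{k-1}$ the set
\begin{equation}\label{eq:fip}
\big(A(\E_1)\cap\dots\cap A(\E_k)\big)\setminus(T_1\cup\dots\cup T_{k-1})
\end{equation}
is infinite. Indeed, let $k_n=k$. The set $\bigcap_tA_n(\E_t)$ contains more
than $kn|X_{<n}|$ pairwise disjoint $k$-cliques, and at most $kn|X_{<n}|$ of its
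points have been removed. So, some $k$-clique $C_n\subset X_n$ lies in
$\bigcap_tA(\E_t)$. Any two points of $C_n$ are $E^*_k$-related. Hence, for all
but finitely many $n$ with $k_n=k$, each of the $k-1$ thin sets $T_i$ contains
at most one point of $C_n$. For these $n$ the clique $C_n$ meets the set
(\ref{eq:fip}).

Since repetitions are allowed in (\ref{eq:fip}), the sets $A(\E)$ together with
the complements of all $\E^*$-thin sets have the finite intersection property.
Let $\U$ be an ultrafilter containing them. It is free because finite sets are
thin. The sets $A(\E)$ show that $\U$ is a cellular $T$-point, and the structure
$\E^*$ shows that it is not a $T$-point.

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

(1) Consider the cellular ball structure on $\w$ whose balls of radius $r$ are
the intervals $[j2^r,(j+1)2^r)$. Its thin sets have density zero. So, it
suffices to extend the filter $\G_0$ of sets of density one to an
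$OK_{\mathfrak c}$-point. We check that Kunen's recursion \cite{Kun} can be
started from $\G_0$.

Replace the sets $A^\xi_{\alpha,n}$ of Lemma~\ref{l:Kun} by their preimages
under the finite-to-one function $\psi(x)=\lfloor\log_2(x+1)\rfloor$. Say that a
filter $\G\supset\G_0$ is {\em compatible} with a set $I\subset\mathfrak c$ if
each member of $\G$ has infinite intersection with each set of the form
\ref{l:Kun}(3) with $F\subset I$. Every set of density one meets all but
finitely many fibers of $\psi$, so $\G_0$ is compatible with $\mathfrak c$. A
compatible pair $(\G,I)$ can be improved in two ways.

First, let $P\subset\w$. If adding $P$ to $\G$ destroys compatibility, this is
witnessed by a finite set $F\subset I$. Then the filter generated by $\G$ and
$\w\setminus P$ is compatible with $I\setminus F$.

Second, let $U_1\supset U_2\supset\cdots$ be members of $\G$. Choose $\xi\in I$
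and put
$$V_\alpha=\bigcup_{n\in\IN}(U_n\cap A^\xi_{\alpha,n})\mbox{ \ for
$\alpha<\mathfrak c$}.$$
With the convention $A^\xi_{\alpha,0}=\emptyset$, for each $n$-element set
$\sigma\subset\mathfrak c$ we have
$$U_n\cap\bigcap_{\alpha\in\sigma}A^\xi_{\alpha,n}\subset
\bigcap_{\alpha\in\sigma}V_\alpha\subset
U_n\cup\bigcap_{\alpha\in\sigma}A^\xi_{\alpha,n-1}.$$
By the first inclusion, $\G$ and the sets $V_\alpha$ generate a filter
compatible with $I\setminus\{\xi\}$. By the second, the set
$\bigcap_{\alpha\in\sigma}V_\alpha$ is almost contained in $U_n$.

Each of these steps removes only finitely many indices from $I$. At limit stages
we take the union of the filters and the intersection of the index sets, which
preserves compatibility. So, we can make $\mathfrak c$ steps, listing each subset
of $\w$ and each decreasing sequence of subsets cofinally often, and treating a
sequence whenever it lies in the current filter. Since
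$\mathrm{cf}(\mathfrak c)>\w$, the resulting ultrafilter is an
$OK_{\mathfrak c}$-point.
\smallskip

(2) For ultrafilters $\U$ on $X$ and $\V$ on $\w$, the ultrafilter
$\U\otimes\V$ consists of the sets $A\subset X\times\w$ with
$\{x:\{m:(x,m)\in A\}\in\V\}\in\U$. Let $\V$ be a $P$-point. We shall show that
$\V\otimes\V\otimes\V$ is the required ultrafilter.

Its discreteness follows by three applications of the next fact (cf.\
\cite{Bau}), starting from the ultrafilter on a singleton: if $\U$ is a discrete
ultrafilter on a countable set $X$, then $\U\otimes\V$ is discrete. To verify
it, we may assume that $X\subset\w$ and consider only functions
$f:X\times\w\to[0,1]$. Let $y_x$ be the limit of $f(x,\cdot)$ along $\V$, and
take $U\in\U$ such that $Y=\{y_x:x\in U\}$ is discrete. For $x\in U$ choose a
positive $\e_x<2^{-x}$ such that $y_x$ is the only point of the closure $\bar Y$
within distance $\e_x$ of $y_x$.

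As $\V$ is a $P$-point, there is $V_x\in\V$ on which $f(x,\cdot)$ converges to
$y_x$, stays within $\e_x$ of $y_x$, and is either always or never equal to
$y_x$. The same alternative holds for all $x$ in some $U'\in\U$ with
$U'\subset U$. Consider the image under $f$ of the set
$\bigcup_{x\in U'}\{x\}\times V_x\in\U\otimes\V$. In the first case it lies in
$Y$. In the second it is disjoint from $\bar Y$, while all its accumulation
points lie in $\bar Y$. In both cases it is discrete.

Now define a cellular finitary ball structure on $\w^3$ by declaring distinct
triples $(a,b,c)$ and $(a',b',c')$ to be $E_r$-equivalent if
$$\max\{a,a'\}<b=b'\le r\mbox{ \ and \ }c=c'.$$
Given $A\in\V\otimes\V\otimes\V$, choose distinct numbers $a,a'$ whose sections
in $A$ belong to $\V\otimes\V$. The intersection of these two sections also
belongs to $\V\otimes\V$. So, there is $b>\max\{a,a'\}$ such that both $(a,b,c)$
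and $(a',b,c)$ lie in $A$ for infinitely many $c$. These triples are
$E_b$-equivalent, and hence $A$ is not thin.

\begin{thebibliography}{99}

\bibitem{BCZ} T.~Banakh, O.~Chervak, L.~Zdomskyy, {\em On character of points in
the Higson corona of a metric space}, arXiv:1206.0626.

\bibitem{BP} T.~Banakh, I.~Protasov, {\em Set-theoretical problems in
Asymptology}, arXiv:2004.01979.

\bibitem{Bau} J.~Baumgartner, {\em Ultrafilters on $\omega$}, J. Symbolic Logic
{\bf 60} (1995) 624--639.

\bibitem{vD} E.~van Douwen, {\em Remote points}, Dissertationes Math. {\bf 188}
(1981).

\bibitem{Fl} J.~Fla\v skov\'a, {\em More than a $0$-point}, Comment. Math. Univ.
Carolin. {\bf 47} (2006) 617--621.

\bibitem{Gr} A.~Gryzlov, {\em Some types of points in $N^*$}, Rend. Circ. Mat.
Palermo (2) Suppl. {\bf 6} (1984) 137--138.

\bibitem{HvM} K.P.~Hart, J.~van Mill, {\em Problems on $\beta\IN$}, Topology
Appl. {\bf 364} (2025) 109092.

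\bibitem{Kun} K.~Kunen, {\em Weak $P$-points in $N^*$}, in: Topology, Vol.~II,
Colloq. Math. Soc. J\'anos Bolyai {\bf 23}, 741--749, North-Holland, Amsterdam,
1980.

\bibitem{McD} C.~McDiarmid, {\em On the method of bounded differences}, in:
Surveys in Combinatorics, 148--188, Cambridge Univ. Press, Cambridge, 1989.

\bibitem{vM} J.~van Mill, {\em An introduction to $\beta\omega$}, in: Handbook
of Set-Theoretic Topology, 503--567, North-Holland, Amsterdam, 1984.

\bibitem{Mil} A.~Miller, {\em There are no $Q$-points in Laver's model for the
Borel conjecture}, Proc. Amer. Math. Soc. {\bf 78} (1980) 103--106.

\bibitem{PP1} O.~Petrenko, I.~Protasov, {\em Thin ultrafilters}, Notre Dame J.
Formal Logic {\bf 53} (2012) 79--88.

\bibitem{PP2} O.~Petrenko, I.~Protasov, {\em Balleans and $G$-spaces}, Ukr. Mat.
Zh. {\bf 64} (2012) 344--350.

\bibitem{Sh} S.~Shelah, {\em There may be no nowhere dense ultrafilter},
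arXiv:math/9611221.

\bibitem{Wim} E.~Wimmers, {\em The Shelah $P$-point independence theorem},
Israel J. Math. {\bf 43} (1982) 28--48.

\end{thebibliography}
\end{document}
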